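\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{MM}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\GA}{\Gamma\!A}
\newcommand{\head}{\mathit{head}}
\newcommand{\var}{\mathit{var}}
\newcommand{\args}{\mathit{args}}
\newcommand{\ch}{\mathrel{\triangleright}}

\title{Checking Termination of Bottom-Up Evaluation\\ in Polynomial Time: Beyond Safe Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bottom-up evaluation of a logic program with function symbols need not terminate. Calautti, Greco, Spezzano and Trubitsyna proposed a sufficient condition with a polynomial test, \emph{safety}, and a hierarchy of extensions with exponential tests, \emph{$k$-safety}. Later criteria accept further programs, but come with no polynomial test.

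This paper introduces the \emph{$k$-reducible} programs. They terminate on every database and, for each fixed $k$, are recognized in polynomial time. They strictly include the terminating $k$-safe programs and the linear rule-bounded programs. Already for $k=1$ the criterion is necessary as well as sufficient for programs whose recursive components are simple cycles or counter systems. The accepted programs compute exactly the primitive recursive functions. We also show that both restrictions in the inclusions are needed. No decidable sound criterion covers all levels of $k$-safety, and every sound criterion covering all rule-bounded programs is NP-hard.
\end{abstract}

\section{Introduction}

Function symbols let logic programs work with lists, trees and numbers, at the price of possibly infinite models. Since finiteness is undecidable, bottom-up systems rely on decidable sufficient conditions, called \emph{termination criteria}.

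Early criteria define the finite domain programs \cite{CCIL} and the argument-restricted programs \cite{LL}. Calautti, Greco, Spezzano and Trubitsyna \cite{CGST} extended the latter to the \emph{$\Gamma$-acyclic} and the \emph{safe} programs, both recognizable in polynomial time, and to the \emph{$k$-safe} programs, for which they gave an exponential bound. Related and subsequent classes are the bounded \cite{GMT}, mapping-restricted \cite{CGT}, rule-bounded and cycle-bounded \cite{CGMT16}, and size-restricted programs \cite{CGMT15}. The poly-bounded and $j$-EXP-bounded programs \cite{AZZL} limit the depth of the terms derived from given facts; their membership problems are complete for EXPTIME and $(j+1)$-EXPTIME. To our knowledge, safety is still the most general criterion of this line with a polynomial test. More recent work exploits negation \cite{GCH} or the blocking mechanism of the standard chase \cite{HK}, neither of which is present in the programs studied here.

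Safety marks more and more arguments as limited, but it never revises the graph that describes how rules activate each other. We let the two kinds of information improve each other. Bounds on variables allow edges to be deleted, and the smaller graph yields new bounds.

\begin{example}\label{ex:mul}
The following program $P_1$ multiplies two numerals:
\[
\begin{array}{ll}
r_0: & \mathtt{mul(X,0,Y,0) \leftarrow input(X,Y).}\\
r_1: & \mathtt{mul(X,Y,Y,Z) \leftarrow mul(s(X),0,Y,Z).}\\
r_2: & \mathtt{mul(X,U,Y,s(Z)) \leftarrow mul(X,s(U),Y,Z).}
\end{array}
\]
It is neither rule-bounded nor $k$-safe for any $k$. Our criterion uses the first argument to delete the edges entering $r_1$, and then the second argument to delete the edge from $r_2$ to itself. \hfill$\Box$
\end{example}

\paragraph{Contribution.}
For $k\ge1$ we define the class $\RP_k$ of $k$-reducible programs and prove the following.
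\begin{itemize}
\item Programs in $\RP_k$ terminate on every database, and for fixed $k$ membership is decidable in polynomial time (Theorems \ref{th:sound} and \ref{th:ptime}).
\item $\RP_k$ strictly includes the terminating $k$-safe programs and the linear rule-bounded programs (Theorem \ref{th:incl}). The word ``terminating'' is needed, because the definition in \cite{CGST} admits a non-terminating program (Example \ref{ex:bug}). The theorem also gives a small repair.
\item The criterion is exact when each recursive component is a simple cycle of arbitrary rules or consists of counter rules (Theorem \ref{th:exact}). In particular, it decides termination when all recursive rules are strongly linear, a case for which \cite{CGST} proposes only a sufficient test.
\item Reducible programs compute exactly the primitive recursive functions (Theorem \ref{th:pr}). Hence none of the depth-bounded classes of \cite{AZZL} contains $\RP_1$.
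\item One further step gives a class in NP that also includes all rule-bounded programs (Proposition \ref{pr:np}). Polynomial time cannot be kept there unless P${}={}$NP, and the parameter $k$ cannot be removed (Theorem \ref{th:limits}).
\end{itemize}
We do not claim that $\RP_k$ contains the other classes listed above. Any criterion that outputs limited arguments can, however, be combined with ours (Proposition \ref{pr:seed}).

Several ideas are borrowed. Deleting edges by successive ranking functions is familiar from dependency pairs \cite{AG}, from program analysis \cite{ADFG}, and from vector addition systems, where it is complete by linear programming duality \cite{KS,Z}. Bounds on sizes and bounds on iterations are derived from each other in \cite{GJ,BEFFG}. Linear constraints on term sizes were brought to bottom-up evaluation in \cite{CGMT15,CGMT16}. Unification with offsets and periods is due to Devienne \cite{D}, who used it for the halting problem of one binary rule; we use it to decide finiteness of the model in the presence of further body atoms.

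\paragraph{Organization.}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:old} recalls the criteria to be extended. Sections \ref{sec:pot} and \ref{sec:loop} develop two tools, which Section \ref{sec:red} assembles into the new criterion. Section \ref{sec:expr} studies its expressivity. Section \ref{sec:further} presents extensions and their limits.

\section{Logic Programs with Function Symbols}\label{sec:prelim}

\paragraph{Syntax.}
A program $\PP$ is a finite set of rules $A\leftarrow B_1,\dots,B_n$, where $A$ and the $B_i$ are atoms and every variable of $A$ occurs in some $B_i$. Distinct rules are regarded as having distinct variables. Constants and variables are \emph{simple} terms, and other terms are \emph{complex}. The $i$-th \emph{argument} of a predicate $p$ is written $p[i]$, and $\args(\PP)$ is the set of all arguments.

A body atom is \emph{recursive} if its predicate is mutually recursive with that of the head. A rule is \emph{recursive} if it has such an atom, and \emph{linear} if it has at most one. A program is linear if all its rules are. A recursive rule with head predicate $p$ is \emph{strongly linear} if it is linear, its recursive atom has predicate $p$, and no other recursive rule defines $p$.

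\paragraph{Semantics.}
A \emph{database} $D$ is any finite set of ground atoms, and $\MM(\PP\cup D)$ is the minimum model of $\PP\cup D$. As in \cite{CGMT16}, $\PP$ is \emph{terminating} if this model is finite for every $D$. This covers in particular the databases of \cite{CGST}, which use base predicates only.

\paragraph{Size.}
Constants have size $0$, and $|f(t_1,\dots,t_m)|=m+\sum_i|t_i|$. The size of an atom is the sum of the sizes of its terms. If $t$ is not ground, $|t|$ is an affine form in unknowns $|X|$, one for each variable $X$. The depth of a ground term is at most its size.

\paragraph{Activation graph.}
The nodes of $\Sigma(\PP)$ are the rules. There is an edge $(r,r',B)$ from $r$ to $r'$ for each body atom $B$ of $r'$ that unifies with $\head(r)$. We say that it \emph{enters} $B$. The most general unifier of an edge $e$ is denoted by $\sigma_e$; if $r=r'$, two renamed copies of the rule are used. \emph{Component} always means strongly connected component.

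A path is \emph{active} if, after its rule occurrences are renamed apart, the equations $\head(r)=B$ of its edges have a common unifier. The graph $\Sigma_j(\PP)$ has an edge from $r$ to $r'$ if an active path of length $j$ leads from $r$ to $r'$. A node \emph{depends on} a cycle if it lies on it or is reachable from it.

\section{Safe and Rule-Bounded Programs}\label{sec:old}

\paragraph{$\Gamma$-acyclic arguments.}
The criteria of \cite{CGST} are defined for \emph{flat} programs. In these, terms have depth at most one, and no variable occurs in a complex term of both the head and the body of a rule.

Let $d(X,t)$ be the depth of $X$ in $t$. An \emph{argument ranking} is a partial map $\rho$ from arguments to non-negative integers with the following property. Whenever $X$ occurs in a head term $t$ at a ranked argument $p[i]$, it also occurs in a body term $u$ at a ranked argument $q[j]$ with $\rho(p[i])-\rho(q[j])\ge d(X,t)-d(X,u)$. The largest domain of such a ranking is $AR(\PP)$.

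The graph $\Delta(\PP)$ has an edge from $q[j]$ to $p[i]\notin AR(\PP)$ whenever some rule has a body term $u$ at $q[j]$ sharing a variable with its head term $t$ at $p[i]$. The label is $f$ if $t=f(\dots)$, it is $\bar f$ if $u=f(\dots)$, and it is empty otherwise. A closed path is \emph{increasing} if repeated cancellation of factors $f\bar f$ turns its label into a non-empty word without bars. The set $\GA(\PP)$ consists of the arguments that depend on no increasing closed path. It is computable in polynomial time \cite[Corollary 1]{CGST}. We need a quantitative form of \cite[Theorem 1]{CGST}.

\begin{lemma}\label{lem:gamma}
For every flat $\PP$ there is a constant $c$ such that, if the terms of $D$ have depth at most $d\ge1$, every term of $\MM(\PP\cup D)$ at an argument of $\GA(\PP)$ has depth at most $d+c$.
\end{lemma}
\begin{proof}
Let $\rho$ be a ranking with domain $AR(\PP)$. By induction on derivations, terms at a ranked argument $p[i]$ have depth at most $d+\rho(p[i])$. Let $h$ be $d$ plus the largest rank ($h=d$ if there is none).

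Take a term $t$ at an argument of $\GA(\PP)$ and follow a deepest leaf backwards through a derivation. As long as the current atom is not in $D$, the current argument is unranked, and the leaf lies in the value of a head variable, move to a body occurrence of that variable. This gives a path of $\Delta(\PP)$ at whose start the leaf has depth at most $h$. Along the path the symbols above the leaf behave as a stack, where $f$ pushes and $\bar f$ pops $f$.

Suppose that $t$ has depth at least $h+|\args(\PP)|$. For each $i=h,\dots,h+|\args(\PP)|$ consider the last moment at which the stack has height $i$. Two of these moments are at the same argument, and the closed path between them is increasing. This contradicts the definition of $\GA(\PP)$.
\end{proof}

\paragraph{Safety.}
For a set $A$ of arguments, $\Psi_k(A)$ contains $q[l]$ if every rule $r$ with a head $q(t_1,\dots,t_m)$ satisfies one of the following conditions.
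\begin{itemize}
\item[(S0)] For some $j\le k$, $r$ depends on no cycle of $\Sigma_j(\PP)$.
\item[(S1)] Every variable of $t_l$ occurs in the body at an argument of $A$.
\item[(S2)] The rule is strongly linear; its head and its recursive atom have the same variables; in each of these two atoms the terms are all simple or all complex; and some $q[j]$ is in $A$.
\end{itemize}
A flat program is \emph{$k$-safe} if $\Psi_k^i(\GA(\PP))=\args(\PP)$ for some $i$, and \emph{safe} if it is $1$-safe. Theorem 3 of \cite{CGST} asserts that safe programs strictly extend the $\Gamma$-acyclic ones and are finitely ground, and so have finite minimum models. The second assertion overlooks ground terms in heads.

\begin{example}\label{ex:bug}
Let $P_2$ consist of
\[
\mathtt{p(X,X)\leftarrow b(X).}\qquad \mathtt{p(f(a),g(X,Y))\leftarrow p(X,Y).}
\]
Both $\mathtt{b[1]}$ and $\mathtt{p[1]}$ have rank $0$. For $\mathtt{p[2]}$, the first rule satisfies (S1) and the second satisfies (S2), so $P_2$ is safe. Yet from $\mathtt{b(a)}$ it derives ever larger terms at $\mathtt{p[2]}$. \hfill$\Box$
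\end{example}

\paragraph{Rule-boundedness.}
Given weights $\alpha$ on arguments, put $\|p(t_1,\dots,t_n)\|=\sum_i\alpha_{p[i]}|t_i|$. A program is \emph{rule-bounded} \cite[Definition 4]{CGMT16} if each component $C$ of $\Sigma(\PP)$ that has an edge admits positive integer weights such that every $r\in C$ satisfies one of the following.
\begin{itemize}
\item[(B1)] Every head variable occurs in a body atom that unifies with no head of $C$.
\item[(B2)] Some body atom $B$ unifies with a head of $C$, contains all head variables, and satisfies $\|B\|\ge\|\head(r)\|$ for all non-negative values of the unknowns.
\end{itemize}

\section{Potentials}\label{sec:pot}

The analysis keeps a set of edges that may still matter and a set of variables that are already known to be bounded.

\begin{definition}[States and runs]
A \emph{state} is a pair $S=(E,L)$, where $E$ is a set of edges of $\Sigma(\PP)$ and $L\subseteq\var(\PP)$. For $N\ge1$, an \emph{$N$-run} of $S$ is a finite sequence of ground rule instances $r\theta$, each of which satisfies two conditions:
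\begin{enumerate}
\item $|X\theta|\le N$ for all $X\in L\cap\var(r)$;
\item for each body atom $B$ of $r$, either $|B\theta|\le N$, or $B\theta$ is the head of an earlier instance of a rule $r^-$ with $(r^-,r,B)\in E$.
\end{enumerate}
The state is \emph{tame} if there is a non-decreasing primitive recursive $h$ such that, in every $N$-run, all variables have values of size at most $h(N)$. \hfill$\Box$
\end{definition}

A state without edges is tame, with $h(N)=N$. In a given run we fix, for each body atom larger than $N$, one earlier instance as in condition 2, and call it a \emph{support}. A \emph{chain} is a sequence of instances each of which supports the next.

Fix $\kappa\ge2$ such that a head has size at most $\kappa x$ whenever its variables have values of size at most $x\ge1$. By induction on $t$ we have:
\begin{itemize}
\item[(G)] If all chains ending in an instance have at most $t$ steps, its variables have values of size at most $\kappa^tN$.
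\end{itemize}

\begin{definition}[Potential]\label{def:pot}
A \emph{potential} for $(E,L)$ assigns to each rule a form $\varphi_r=c_r+\sum_{X\in\var(r)}a_X|X|$ with integer coefficients, and to each $e\in E$ an integer $\delta_e\ge0$, so that:
\begin{enumerate}
\item $a_X\ge0$ for all $X\notin L$;
\item for each $e=(r,r',B)\in E$, the form $\varphi_r\sigma_e-\varphi_{r'}\sigma_e-\delta_e$ has non-negative coefficients and constant term.
\end{enumerate}
Here $\varphi\sigma$ results from $\varphi$ by replacing each $|X|$ with $|X\sigma|$. To \emph{apply} the potential is to add to $L$ all $X$ with $a_X>0$ and to delete all $e$ with $\delta_e>0$. \hfill$\Box$
\end{definition}

\begin{example}\label{ex:mul2}
In $P_1$, take $\varphi_r=|\mathtt X|$ for all three rules. The edges entering $r_1$ admit $\delta_e=1$ and are deleted. Next take the size of the second term of the head. All remaining edges enter $r_2$ and admit $\delta_e=1$. \hfill$\Box$
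\end{example}

\begin{lemma}\label{lem:pot}
If applying a potential to $S$ gives a tame state $S'$, then $S$ is tame.
\end{lemma}
\begin{proof}
Consider an $N$-run of $S$, call $\varphi_r\theta$ the \emph{level} of $r\theta$, and let $b=1+\max_r|c_r|+\sum_X|a_X|$. An instance without supports has level at most $bN$. The level of any other instance is at most that of each of its supports, and is strictly smaller if the edge used has $\delta_e>0$. So all levels are at most $bN$. Negative coefficients occur only on variables of $L$. Hence all levels are at least $-bN$, and $|X\theta|\le2bN$ whenever $a_X>0$.

Let $h$ witness that $S'$ is tame, and put $N_0=2bN$ and $N_{i+1}=N_i+\kappa(h(N_i)+1)$. We claim that the instances of level $bN-i$ form an $N_i$-run of $S'$, so that their heads have size at most $N_{i+1}$. Indeed, a body atom supported from a higher level has size at most $N_i$ by induction on $i$, and a body atom supported from the same level uses an edge that is still present in $S'$. Thus all values have size at most $h(N_{2bN})$, which is a primitive recursive function of $N$.
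\end{proof}

\section{Loops}\label{sec:loop}

Sizes do not capture the effect of repeated variables and distinct function symbols over many iterations. On a simple cycle this effect can be determined exactly.

\begin{definition}[Loop]
A \emph{loop} of $(E,L)$ is a sequence of distinct rules $r_1,\dots,r_m$ with body atoms $B_1,\dots,B_m$ such that:
\begin{enumerate}
\item the edges of $E$ ending in these rules are exactly $(r_{j-1},r_j,B_j)$ for $1\le j\le m$, where $r_0=r_m$;
\item all variables of the other body atoms, called \emph{side atoms}, are in $L$. \hfill$\Box$
\end{enumerate}
\end{definition}

Let $T$ consist of the variables of the loop, the atoms $\head(r_j)$ and $B_j$, and all subterms of these atoms. We treat predicates like function symbols. A pair $(u,n)\in T\times\mathbb Z$ stands for the value of $u$ in round $n$. Let $\approx$ be the least equivalence relation that contains, for all $n$, the \emph{defining pairs}
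\[
(\head(r_{j-1}),n)\approx(B_j,n)\quad(1<j\le m),\qquad (\head(r_m),n)\approx(B_1,n+1),
\]
and in which $(f(u_1,\dots,u_l),n)\approx(f(v_1,\dots,v_l),n')$ implies $(u_i,n)\approx(v_i,n')$ for all $i$. It is invariant under shifts of the index.

There is a \emph{clash} if some class contains two non-variables with different root symbols. Suppose there is none, and write $[u,n]$ for the class of $(u,n)$. The \emph{children} of $[f(u_1,\dots,u_l),n]$ are $[u_1,n],\dots,[u_l,n]$; they do not depend on the representative. A class containing only variables is \emph{free} and has no children. We write $\gamma\ch\gamma'$ if $\gamma'$ is a child of $\gamma$. A term $u$ is \emph{shrinking} if $[u,0]\ch^+[u,d]$ for some $d\ge0$, and \emph{growing} if this holds for some $d<0$. By the pigeonhole principle, every $\ch$-path with $|T|$ steps meets a class of a shrinking or growing term.

\begin{definition}[Divergence]
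A loop \emph{diverges} if there is no clash, no term is shrinking, some term is growing, and there is no relation $[X,0]\ch^*[u,n]$ with $X\in L$ and $u$ growing. \hfill$\Box$
\end{definition}

\begin{example}
For the recursive rule of $P_2$ we have $[\mathtt Y,0]\ch[\mathtt Y,-1]$, while the only class below $[\mathtt X,0]$ is one of $\mathtt a$. So this loop diverges for $L=\{\mathtt X\}$. For $\mathtt{p(f(X),g(Y,Y))\leftarrow p(X,Y),b(X)}$ the variable $\mathtt X\in L$ is itself growing, so the loop does not diverge. \hfill$\Box$
\end{example}

\begin{lemma}\label{lem:div}
The rules of a diverging loop form a non-terminating program.
\end{lemma}
\begin{proof}
Call a class \emph{live} if it contains a non-variable $(u,n)$ with $n\ge0$. There is no infinite $\ch$-path of live classes. On such a path some $u$ would occur with an index $n\ge0$ and later with an index $n'\ge n$, and would be shrinking. So we can define finite ground terms by well-founded recursion. The value of a live class is its root symbol applied to the values of its children. The value of any other class is a fixed constant.

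For $n\ge0$ let $X\theta_n$ be the value of $[X,n]$. By induction on $u$, the value of $[u,n]$ is $u\theta_n$. Hence every defining pair with non-negative indices becomes an equality.

For $X\in L$, paths from $[X,n]$ have fewer than $|T|$ steps, so $X\theta_n$ takes finitely many values. Thus $B_1\theta_0$ and the instances of the side atoms under all $\theta_n$ form a database $D$. All $\head(r_j)\theta_n$ and $B_j\theta_n$ are derivable from $D$.

Finally, let $[u,0]\ch^+[u,-d]$ with $d>0$. After a shift by any large $n$, all classes on this path are live, so $u\theta_{n-d}$ is a proper subterm of $u\theta_n$. Since $u$ occurs in some $\head(r_j)$ or $B_j$, the model is infinite.
\end{proof}

\begin{lemma}\label{lem:conv}
If a loop of $S$ does not diverge, its variables have values of size $2^{O(N)}$ in all $N$-runs of $S$.
\end{lemma}
\begin{proof}
An instance of a rule of the loop ends a unique maximal chain, and this chain follows the loop. Apart from fewer than $m$ instances at each end, the chain splits into complete rounds. These are given by substitutions $\theta_0,\dots,\theta_\ell$ that satisfy the defining pairs with indices in $[0,\ell]$.

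A statement $(u,n)\approx(v,n')$ or $[u,n]\ch^+[v,n']$ follows from finitely many defining pairs. So for any finite list of such statements there is a $w$, independent of the run, such that for $w\le i\le\ell-w$ the term $u\theta_{n+i}$ equals, respectively properly contains, $v\theta_{n'+i}$. We use finitely many statements below.

\emph{Case 1: there is a clash, a shrinking term or a growing term.}
A clash, or a relation $[u,0]\ch^+[u,0]$, forces $\ell<2w$. If $[u,0]\ch^+[u,d]$ with $d>0$, then $|u\theta_w|>|u\theta_{w+d}|>\cdots$ up to index $\ell-w$. Since $|u\theta_w|=O(N)$ by (G), we get $\ell=O(N)$. Otherwise, as the loop does not diverge, $[X,0]\ch^*[u,n]$ for some $X\in L$ and some growing $u$. Away from the ends of the chain, $|u\theta_i|$ is then at most $N$ and increases strictly along an arithmetic progression. Again $\ell=O(N)$. In each case (G) gives the bound.

\emph{Case 2: there is none of these.}
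Then every class has finitely many descendants. Away from the ends of the chain, the value of each variable is therefore a fixed term in the values of finitely many free classes. Let $\gamma=[Z,n]$ be free. We claim that either $[X,n']\ch^*\gamma$ for some $X\in L$ and some $n'$, or $(Z,0)\approx(Z,p)$ for some $p>0$.

Assume that the first alternative fails, and let $[Y,n']\ch^*\gamma$ with $Y$ a variable of $r_j$. Then $Y\notin L$, so $Y$ occurs in $B_j$. Hence $[\head(r_{j-1}),n'']\ch^+\gamma$, where $n''=n'-1$ if $j=1$ and $n''=n'$ otherwise. Follow this path inside $\head(r_{j-1})$. As $\gamma$ is free, we meet a variable $Y'$ of $r_{j-1}$ with $[Y',n'']\ch^*\gamma$. Repeating this step, starting from $(Z,n)$, we find a variable $Y$ with $[Y,n']\ch^*\gamma$ for infinitely many $n'$. The classes $[Z,n-n']$ are then all descendants of $[Y,0]$, so two of them coincide. This proves the claim.

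Away from the ends, the values of $Z$ have size at most $N$ in the first alternative. In the second they repeat values from the first $w+p$ rounds, which have size $O(N)$. So all values have size $O(N)$ except in a bounded number of rounds at each end. These rounds are covered too, because one step multiplies the bound by at most $\kappa$.
\end{proof}

\paragraph{Complexity.}
The relation $\approx$ is infinite, but it has a short description.

\begin{proposition}\label{pr:loop}
Whether a loop diverges is decidable in polynomial time.
\end{proposition}
\begin{proof}
Store a shift-invariant equivalence as a partition of $T$ into blocks, an offset $o(u)\in\mathbb Z$ for each $u$, and a period $p_b\ge0$ for each block $b$. Two pairs $(u,n)$ and $(v,n')$ are equivalent if $u$ and $v$ lie in the same block $b$ and $n+o(u)\equiv n'+o(v)\pmod{p_b}$. Congruence modulo $0$ is equality. Start with singleton blocks and with all offsets and periods $0$.

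A pair $(u,n)\approx(v,n')$ is added, with all its shifts, as follows. If the blocks differ, translate the offsets of one block so that $n+o(u)=n'+o(v)$, merge the blocks, and take the gcd of the periods. If the blocks agree, replace the period by its gcd with $n+o(u)-n'-o(v)$.

First add the defining pairs. Then, for non-variables $u,v$ in a common block $b$ (possibly $u=v$), report a clash if their root symbols differ. Otherwise add $(u_i,-o(u))\approx(v_i,-o(v))$ and $(u_i,0)\approx(u_i,p_b)$ for their immediate subterms. Repeat until nothing changes. Every added pair belongs to $\approx$, and the final relation is closed under passing to subterms, so it equals $\approx$.

There are fewer than $|T|$ merges. If $K\ge1$ bounds the absolute values of the offsets before a merge, then $5K$ bounds them afterwards. Periods never exceed four times this bound. So all numbers have $O(|T|)$ bits. Any change other than a merge makes a period positive or replaces it by a proper divisor. Hence the procedure takes polynomial time.

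Now form a weighted graph $W$ on the blocks. For each block with a non-variable member, pick one, say $u=f(u_1,\dots,u_l)$, and draw an edge of weight $o(u_i)-o(u)$ to the block of each $u_i$. A class is a pair $(b,z\bmod p_b)$, and its children are obtained by following the edges and adding their weights to $z$. So $[u,0]\ch^+[u,d]$ holds iff the block of $u$ lies on a closed path whose weight is congruent to $d$ modulo its period. Therefore a loop without a clash diverges iff $W$ has a cycle, every cycle has negative weight and visits only blocks of period $0$, and no cycle is reachable from the block of a variable of $L$. Reachability and the Bellman--Ford algorithm decide these conditions.
\end{proof}

\section{Reducible Programs}\label{sec:red}

\begin{definition}[$k$-reducible programs]
A \emph{step} changes a state $(E,L)$ in one of the following ways.
\begin{itemize}
\item[(R1)] Let $C$ be $\PP$ or a component of $\Sigma(\PP)$. If $C$ is flat and no edge of $E$ leads into $C$ from outside, add to $L$ the variables that occur in body atoms of $C$ at arguments of $\GA(C)$.
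\item[(R2)] If for some $j\le k$ a rule $r$ depends on no cycle of $\Sigma_j(\PP)$, add $\var(r)$ to $L$.
\item[(R3)] Let $X$ occur in a body atom $B$. Add $X$ to $L$ if, for every $e\in E$ entering $B$, each variable of $X\sigma_e$ occurs in $Y\sigma_e$ for some variable $Y\in L$ of the two rules of $e$.
\item[(R4)] If $\var(\head(r))\subseteq L$, delete the edges leaving $r$.
\item[(R5)] Apply a potential.
\item[(R6)] Add to $L$ the variables of a loop that does not diverge.
\end{itemize}
The \emph{initial state} has all edges of $\Sigma(\PP)$ and $L=\emptyset$. A program is \emph{$k$-reducible} if some sequence of steps leads from the initial state to a state without edges. The class of these programs is $\RP_k$. \hfill$\Box$
\end{definition}

\begin{lemma}\label{lem:steps}
If a step leads from $S$ to a tame state $S'$, then $S$ is tame.
\end{lemma}
\begin{proof}
Step (R5) is Lemma \ref{lem:pot}. For the other steps it suffices to show that every $N$-run of $S$ is a $g(N)$-run of $S'$ for some primitive recursive $g$.

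In (R1), the instances of rules of $C$ form a derivation in $C$ from atoms of size at most $N$. By Lemma \ref{lem:gamma} the added variables have values of depth $N+O(1)$. All symbols involved have arity $O(N)$, so these values have size $(O(N))^{N+O(1)}$.

In (R2), a chain of $j|\PP|$ steps ending in an instance of $r$ would split into $|\PP|$ active paths of length $j$. They would form a path of $\Sigma_j(\PP)$ that ends in $r$ and repeats a node, which is excluded. Now apply (G).

In (R3), either the instance of $B$ has size at most $N$, or it is supported through some edge $e$. In the second case the two ground substitutions together are an instance of $\sigma_e$. Each variable of $X\sigma_e$ then has a value of size at most $N$, so the value of $X$ has size $O(N)$.

In (R4), the atoms supported through a deleted edge have size at most $\kappa N$. Step (R6) is Lemma \ref{lem:conv}.
\end{proof}

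\begin{theorem}\label{th:sound}
Every $k$-reducible program $\PP$ is terminating. The size of the atoms of $\MM(\PP\cup D)$ is bounded by a primitive recursive function of the largest size of an atom of $D$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:steps} the initial state is tame. If the atoms of $D$ have size at most $N$, every derivation from $D$ is an $N$-run of the initial state. This gives the bound. Only finitely many atoms of bounded size can be built from the symbols of $\PP$ and $D$.
\end{proof}

The order of the steps is irrelevant. Starting from the initial state, apply steps until none has any effect, and call the result $S^*=(E^*,L^*)$.

\begin{lemma}\label{lem:normal}
The state $S^*$ has the following properties.
\begin{enumerate}
\item Every edge of $E^*$ lies on a cycle of $E^*$.
\item If no edge of $E^*$ enters a body atom $B$, then $\var(B)\subseteq L^*$.
\item Every component of $E^*$ that is a simple cycle is a diverging loop.
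\item $\PP$ is $k$-reducible iff $E^*=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\varphi_r$ be the number of rules reachable from $r$ in $E^*$, including $r$. This is a potential, and it decreases strictly on every edge that lies on no cycle. (2) follows from (R3). (3) By (1) and (2) the component is a loop. If it did not diverge, (R6) and (R4) would delete its edges.

(4) We show by induction that $E^*\subseteq E$ and $L\subseteq L^*$ for every state $(E,L)$ reachable from the initial one. The premises of (R1)--(R5) remain true when edges are deleted and $L$ is enlarged. So the effect of such a step is already present in $S^*$. Consider (R6), applied to a loop $C$. If all its edges are in $E^*$, it is a loop of $S^*$ that still does not diverge, and so $\var(C)\subseteq L^*$. Otherwise no cycle of $E^*$ meets $C$, and $\var(C)\subseteq L^*$ by (1) and (2).
\end{proof}

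By (1), a potential defined on one component of $E^*$ extends by zero to a potential for $S^*$. We use this without further mention.

\paragraph{Complexity.}
The exponential bound for $\Sigma_k(\PP)$ in \cite{CGST} comes from writing out unifiers. Sharing of subterms avoids it.

\begin{theorem}\label{th:ptime}
For fixed $k$, membership in $\RP_k$ is decidable in polynomial time.
\end{theorem}
\begin{proof}
Each effective step deletes an edge or adds a variable. By Lemma \ref{lem:normal}(4) it suffices to find an effective step, if there is one, in polynomial time.

Systems of term equations can be solved in linear time, with the most general unifier given as a directed acyclic graph \cite{PW}. There are polynomially many paths of length at most $k$ in $\Sigma(\PP)$, so the graphs $\Sigma_j(\PP)$ can be built in polynomial time. The sets $\var(X\sigma_e)$ and the forms $|X\sigma_e|$ are computed bottom-up on the acyclic graph, and their coefficients have polynomially many bits. Together with the polynomial computation of $\GA$, this settles (R1)--(R4). Distinct loops of a state are disjoint and are found by following unique entering edges backwards, so Proposition \ref{pr:loop} settles (R6).

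The conditions of Definition \ref{def:pot} are homogeneous linear inequalities in the $a_X$, $c_r$ and $\delta_e$. Add in turn one constraint $a_X\ge1$ with $X\notin L$, or $\delta_e\ge1$ with $e\in E$, and solve the linear program. A rational solution scales to an integer one. This settles (R5).
\end{proof}

\section{Expressivity}\label{sec:expr}

\subsection{Comparison with earlier criteria}

\begin{theorem}\label{th:incl}
Let $k\ge1$.
\begin{enumerate}
\item Every terminating $k$-safe program is in $\RP_k$. So is every $k$-safe program in which no strongly linear rule has a ground complex term in its head.
\item Every linear rule-bounded program is in $\RP_1$.
\item The flat linear program $P_1$ is in $\RP_1$, but is neither $k$-safe nor rule-bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We show by induction on $i$ that every variable occurring in a body atom at an argument of $\Psi_k^i(\GA(\PP))$ is in $L^*$. It follows that $L^*=\var(\PP)$, and then $E^*=\emptyset$ by (R4). The case $i=0$ is (R1).

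Assume the claim for $A=\Psi_k^i(\GA(\PP))$, and let $X$ occur in a body atom $B$ at $q[l]\in\Psi_k(A)$. Let $e=(r,r',B)\in E^*$, with $\head(r)=q(t_1,\dots,t_m)$. If $r$ satisfies (S1), then $\var(t_l)\subseteq L^*$ and every variable of $X\sigma_e$ occurs in $t_l\sigma_e$. So (R3) gives $X\in L^*$ once we exclude (S0) and (S2) for all such $e$. Under (S0), steps (R2) and (R4) would delete $e$.

Under (S2), the rule $r$ is strongly linear. It therefore forms a component of $\Sigma(\PP)$ by itself, with at most one edge. By Lemma \ref{lem:normal} it is a diverging loop of $S^*$, and by Lemma \ref{lem:div} the program $\{r\}$ is not terminating. This contradicts the first hypothesis of (1).

Under the second hypothesis we argue further. Since $\{r\}$ is not terminating, its head contains a complex term. So all $t_j$ are complex, and none is ground. Let $q(u_1,\dots,u_m)$ be the recursive atom. By (S2) and flatness, every head variable is some $u_{j'}$, and all $u_j$ are simple. Since $[u_{j'},n]=[t_{j'},n-1]$, every class $[t_j,n]$ has a child of the same form. It therefore starts an infinite $\ch$-path and, as no term is shrinking, reaches a growing term. Now choose $q[j]\in A$. As there is no clash, $u_j$ is a variable, and it is in $L^*$ by the induction hypothesis. Since $[u_j,0]=[t_j,-1]$, the loop does not diverge, a contradiction.

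(2) Let $C'$ be a component of $E^*$ with an edge. Take the weights of the component $C$ of $\Sigma(\PP)$ that contains it. No $r\in C'$ satisfies (B1), since Lemma \ref{lem:normal}(1,2) would give $\var(\head(r))\subseteq L^*$, and $r$ would have no outgoing edge. So each $r\in C'$ satisfies (B2) for some atom $B$. By linearity, all edges of $E^*$ ending in $r$ enter $B$. Hence $\varphi_r=\|\head(r)\|$ is a potential on $C'$. It puts all head variables of $C'$ in $L^*$, which again contradicts (R4).

(3) Reducibility is Example \ref{ex:mul2}. Because of $r_2$, the argument $\mathtt{mul[4]}$ has no rank and lies on an increasing cycle, so it is not in $\GA(P_1)$. The rule $r_2$ has an edge to itself in every $\Sigma_j(P_1)$, it is not strongly linear, and its body contains $\mathtt Z$ only at $\mathtt{mul[4]}$. So $\Psi_k$ never adds $\mathtt{mul[4]}$. Finally, $r_1$ lies on a cycle with $r_2$ and fails (B1). Comparing the coefficients of $|\mathtt Y|$ in (B2) gives $\alpha_{\mathtt{mul[3]}}\ge\alpha_{\mathtt{mul[2]}}+\alpha_{\mathtt{mul[3]}}$, which is impossible.
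\end{proof}

\subsection{Programs on which the criterion is exact}

Fix a unary symbol $s$. A \emph{counter rule} has the form
\[
p(s^{m_1}(X_{\pi(1)}),\dots,s^{m_d}(X_{\pi(d)}))\leftarrow q(s^{n_1}(X_1),\dots,s^{n_d}(X_d)),
\]
where the $X_i$ are distinct and $\pi$ is a permutation. Without permutations, such rules describe vector addition systems with states. The duality argument below comes from that setting \cite{KS,Z}; permutations need an additional covering construction.

\begin{theorem}\label{th:exact}
Suppose that each component of $\Sigma(\PP)$ that has an edge is a simple cycle or consists of counter rules. Then $\PP$ is terminating iff $\PP\in\RP_1$. This applies in particular when all recursive rules are strongly linear.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{th:sound}. For the other, let $C$ be a component of $E^*$ with an edge; we show that $\PP$ is not terminating. If $C$ lies in a simple cycle of $\Sigma(\PP)$ that is a component, it is that cycle, and Lemmas \ref{lem:normal}(3) and \ref{lem:div} apply. So let $C$ consist of counter rules. All edges below are edges of $E^*$ inside $C$.

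An edge $e$ from $r$ to $r'$ equates each head term $s^m(X)$ with a body term $s^n(X')$. Put $e(X)=X'$ and $v(e,X)=m-n$. Then $e$ is a bijection from $\var(r)$ to $\var(r')$, and $|X'\sigma_e|=|X\sigma_e|+v(e,X)$. An \emph{orbit} is a class of the equivalence generated by all pairs $(X,e(X))$. For an orbit $O$ let $v_O(e)=\sum_{X\in O\cap\var(r)}v(e,X)$. By (R4), some orbit $O_0$ is not contained in $L^*$.

Consider the system
\[
a_O\ge0,\qquad \delta_e\ge0,\qquad \delta_e+c_{r'}-c_r+\sum_Oa_Ov_O(e)\le0\quad(e\text{ from }r\text{ to }r').
\]
Every integer solution is a potential, with $a_X=a_O$ for $X\in O$. No potential changes $S^*$, so the maximum of $a_{O_0}+\sum_e\delta_e$ is $0$. By linear programming duality and scaling, there are integers $y_e\ge1$ with equal inflow and outflow at every rule, such that $\sum_ey_ev_O(e)$ is non-negative for all $O$ and positive for $O_0$.

These inequalities control only the total of each orbit. To control each variable, fix $r_0\in C$ and let $G_r$ be the set of bijections $\var(r_0)\to\var(r)$ induced by paths from $r_0$ to $r$. The set $G=G_{r_0}$ is a finite permutation group. As $C$ is strongly connected, each $G_r$ has the form $\beta G$, and $\beta\mapsto e\circ\beta$ is a bijection from $G_r$ to $G_{r'}$.

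Let $X\in\var(r_0)$ have orbit $O$. The set of all $\beta(X)$, with $\beta$ in some $G_r$, lies in $O$ and is closed under all maps $e$ and their inverses. So it equals $O$. Consequently, as $\beta$ ranges over $G_r$, the variable $\beta(X)$ takes every value in $O\cap\var(r)$ exactly $\mu_X$ times, where $\mu_X$ is the order of the stabilizer of $X$ in $G$.

Form the multigraph with nodes $(r,\beta)$, $\beta\in G_r$, and with $y_e$ parallel edges from $(r,\beta)$ to $(r',e\circ\beta)$ for each $e$ from $r$ to $r'$. Every node is reachable from $(r_0,\mathrm{id})$ and has equal in-degree and out-degree. So there is an Euler tour from $(r_0,\mathrm{id})$. Its projection to $C$ is a closed path that induces the identity and changes the size of $X$ by
\[
\sum_{e:\,r\to r'}y_e\sum_{\beta\in G_r}v(e,\beta(X))=\mu_X\sum_ey_ev_O(e).
\]
This is non-negative for all $X$, and positive on the non-empty set $O_0\cap\var(r_0)$. Give every variable of $r_0$ the value $s^M(0)$, with $M$ large enough for the path to be traversed once. Then it can be traversed forever, with unbounded values. So the body of this instance of $r_0$ is a database with an infinite model.
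\end{proof}

\subsection{Computable functions}

A program \emph{computes} $F:\mathbb N^d\to\mathbb N$ if, from each fact $\mathit{in}(s^{n_1}(0),\dots,s^{n_d}(0))$, it derives exactly one $\mathit{out}$-atom, namely $\mathit{out}(s^{F(n_1,\dots,n_d)}(0))$.

\begin{theorem}\label{th:pr}
For every $k\ge1$, the functions computed by programs in $\RP_k$ are exactly the primitive recursive functions.
\end{theorem}
\begin{proof}
By Theorem \ref{th:sound}, the evaluation of a $k$-reducible program on such a fact takes primitive recursive time. So the computed function is primitive recursive.

Conversely, every primitive recursive function is computed by a LOOP program \cite{MR}. Such a program is built from $x:=0$, $x:=x+1$ and $x:=y$ by sequencing and by \textbf{loop} $x$ \textbf{do} $Q$, which executes $Q$ as many times as the value of $x$ on entry.

Use predicates with one argument for each register and one private counter for each \textbf{loop} statement, and let $\bar X$ be the corresponding tuple of variables. We translate a statement from an entry predicate $u$ to an exit predicate $v$. An assignment becomes a rule $v(\bar t)\leftarrow u(\bar X)$. A sequence uses a fresh intermediate predicate. For \textbf{loop} $x$ \textbf{do} $Q$ with counter $Y$, take fresh predicates $g,h$, translate $Q$ from $g$ to $h$, and add
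\[
h(\bar X\{Y/X\})\leftarrow u(\bar X),\quad
g(\bar X)\leftarrow h(\bar X\{Y/s(Y)\}),\quad
v(\bar X\{Y/0\})\leftarrow h(\bar X\{Y/0\}),
\]
where $X$ is the variable of register $x$. Call the middle rule the \emph{decrement}. Together with the translation of $Q$, it forms the \emph{inner rules} of the statement. Two non-recursive rules read the input and write the output. The resulting program computes the same function.

Suppose that $E^*$ has a component $C$ with an edge. A translation from $u$ to $v$ never uses $u$ in a head or $v$ in a body. By structural induction, $C$ therefore lies among the inner rules of some \textbf{loop} statement. Take the innermost such statement. Then $C$ contains its decrement, for otherwise $C$ would lie in the translation of $Q$, and hence in a deeper statement. The other inner rules leave its counter $Y$ unchanged. So $\varphi_r=|Y|$ is a potential on $C$ that decreases strictly on the edges ending in the decrement. This contradicts the choice of $S^*$.
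\end{proof}

Apply this translation to the tower function and add the fact $\mathit{in}(s^n(0))$. The fact lies on no cycle, so the proof still shows that the program is $1$-reducible. It has size $O(n)$ and derives terms whose depth is a tower of $n$ twos. Hence $\RP_1$ is contained in no class that bounds term depth by a fixed number of exponentials in the program size, such as those of \cite{AZZL}.

\section{Further Improvements}\label{sec:further}

\paragraph{Choosing body atoms.}
A potential must respect every edge ending in a rule, whereas (B2) selects one atom. The following step allows such a selection.
\begin{itemize}
\item[(R7)] Choose forms $\varphi_r$ with all $a_X\ge0$, and let $V_r=\{X\in\var(r)\setminus L: a_X>0\}$. Suppose that each $r$ with $V_r\neq\emptyset$ has a body atom $B_r$ containing $V_r$ such that condition 2 of Definition \ref{def:pot} holds, with $\delta_e=0$, on the edges of $E$ entering $B_r$. Add all $V_r$ to $L$.
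\end{itemize}
Let $\RP_k^+$ be the class defined by (R1)--(R7).

\begin{proposition}\label{pr:np}
$\RP_k^+$ consists of terminating programs, contains $\RP_k$ and all rule-bounded programs, and is in NP for fixed $k$.
\end{proposition}
\begin{proof}
Let $b$ be as in Lemma \ref{lem:pot}. In an $N$-run we have $\varphi_r\theta\le bN$ if $V_r=\emptyset$ or $|B_r\theta|\le N$. Otherwise $\varphi_r\theta$ is at most the level of the support of $B_r\theta$. By induction all levels are at most $bN$, so the added variables have values of size at most $2bN$. Thus Lemma \ref{lem:steps} and Theorem \ref{th:sound} extend to (R7).

For a rule-bounded program, start from $S^*$. Put $\varphi_r=\|\head(r)\|$ on each component of $\Sigma(\PP)$ with an edge, and $\varphi_r=0$ elsewhere. Under (B1) we have $V_r=\emptyset$ by Lemma \ref{lem:normal}(1,2). Under (B2) take $B_r=B$. Then (R7) puts the head variables of these components in $L$, and (R4) deletes all edges.

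For the upper bound, guess the polynomially many effective steps. For (R5) and (R7), guess only their effect and the atoms $B_r$, and find the coefficients by linear programming.
\end{proof}

\paragraph{Using other criteria.}
The initial state can absorb the output of any other analysis, for instance those of \cite{GMT,CGT,CGMT15}.

\begin{proposition}\label{pr:seed}
Let $A$ be a set of arguments that take finitely many values in $\MM(\PP\cup D)$. Let $L_A$ be the set of variables occurring in body atoms at arguments of $A$. If steps (R1)--(R7) lead from the state with all edges and $L=L_A$ to a state without edges, then $\MM(\PP\cup D)$ is finite.
\end{proposition}
\begin{proof}
The starting state is tame. Let $N$ bound the sizes of the atoms of $D$ and of the values at $A$. Then every derivation from $D$ is an $N$-run of that state.
\end{proof}

The combined test accepts every program in $\RP_k^+$, and every program all of whose arguments the other analysis finds limited.

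\paragraph{Disjunction and negation.}
Let $st(\PP)$ result from a general program by deleting negative literals and splitting each disjunctive rule into one rule per head atom. Every stable model of $\PP$ is contained in $\MM(st(\PP))$ \cite[Lemma 2]{CGST}. So if $st(\PP)\in\RP_k^+$, then for each database $D$ the program $\PP\cup D$ has finitely many stable models, all of them finite.

\paragraph{Limits.}
Theorems \ref{th:ptime} and \ref{th:incl} fix $k$ and restrict rule-bounded programs to linear ones. No criterion can avoid these restrictions. The second reduction below adapts the gadget used for generalized energy games in \cite{CDHR}.

\begin{theorem}\label{th:limits}
Let $\mathcal K$ be a class of terminating programs.
\begin{enumerate}
\item If $\mathcal K$ contains the terminating $k$-safe programs for all $k$, then $\mathcal K$ is undecidable.
\item If $\mathcal K$ contains all rule-bounded programs with at most two body atoms per rule, then $\mathcal K$ is NP-hard.
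\end{enumerate}
\end{theorem}
\begin{proof}
(1) Hooper \cite{H} proved that it is undecidable whether a Turing machine is \emph{immortal}, that is, runs forever from some state and some arbitrary infinite tape content. Given a machine, regard its tape symbols as unary function symbols. Suppose that in state $q$, on symbol $a$, it writes $a'$, moves right and enters $q'$. For every tape symbol $b$, take the rules
\begin{align*}
p_{q',b}(a'(U),V,s(Z))&\leftarrow p_{q,a}(U,b(V),Z),\\
p_{q',b}(a'(U),\mathit{nil},s(Z))&\leftarrow p_{q,a}(U,\mathit{nil},Z).
\end{align*}
Treat left moves symmetrically. The second rule guesses the content of a cell that is not yet represented. The program is flat.

If the machine is immortal, then from a suitable fact $p_{q,a}(\mathit{nil},\mathit{nil},0)$ the program follows an infinite computation, and the last argument grows without bound. Otherwise, by compactness of the space of configurations, there is a $k$ such that no computation has $k$ steps. An active path of length $k$ would give such a computation: apply its most general unifier, replace the remaining variables by $\mathit{nil}$, and put the guessed cells on the initial tape. So $\Sigma_k$ has no edges. The program is then $k$-safe by (S0), and terminating by (R2), (R4) and Theorem \ref{th:sound}. Thus it is in $\mathcal K$ iff the machine is not immortal.

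(2) Take a 3-CNF formula with $n\ge1$ variables. All predicates have one argument for each of the $2n$ literals and one last argument. Let $\bar t$ have $s(X_l)$ at each literal $l$ and $s(Z)$ last. Let $\bar t_l$ differ from $\bar t$ by having $X_l$ at $l$, $s(s(X_{\neg l}))$ at $\neg l$, and $Z$ last. For the $i$-th clause $l_1\vee l_2\vee l_3$, take the rules
\[
q_i(\bar t)\leftarrow p(\bar t_{l_1}),\,p(\bar t_{l_2}),\qquad\quad
p(\bar t)\leftarrow q_i(\bar t),\,p(\bar t_{l_3}).
\]
All rules lie in one component, and every body atom contains all head variables.

Suppose that some assignment satisfies the formula. Let $\alpha$ give weight $2$ to false literals, and weight $1$ to true literals and to the last argument. Give $p$ the weights $2\alpha$. Then $\|p(\bar t_l)\|-\|p(\bar t)\|$ is $0$ for true $l$ and $-4$ for false $l$. If $l_1$ or $l_2$ is true, give $q_i$ the weights $2\alpha$. The first rule then satisfies (B2) through that literal, and the second through $q_i(\bar t)$. Otherwise give $q_i$ the weights $\alpha$. The second rule satisfies (B2) through $l_3$, and for the first we have
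\[
\|p(\bar t_{l_1})\|-\|q_i(\bar t)\|=\|q_i(\bar t)\|-4\ge3n-3\ge0.
\]
So the program is rule-bounded.

Suppose that the formula is unsatisfiable. Encode an assignment $\tau$ by the tuple $\bar x_\tau$ with $s(0)$ at true literals and $s(s(0))$ at false ones. Let $D$ consist of all atoms $p(\bar x_\tau,0)$. Assume that $p(\bar x_\tau,s^j(0))$ is derivable for all $\tau$. Fix $\tau$ and a clause that it falsifies, and instantiate $\bar t$ to $(\bar x_\tau,s^{j+1}(0))$. For each literal $l$ of the clause, $\bar t_l$ becomes $(\bar x_{\tau'},s^j(0))$, where $\tau'$ is $\tau$ with $l$ made true. So the two rules of the clause derive $p(\bar x_\tau,s^{j+1}(0))$. By induction the model is infinite. Thus the program is in $\mathcal K$ iff the formula is satisfiable.
\end{proof}

By part 1, the hierarchy $\RP_1\subseteq\RP_2\subseteq\cdots$ does not collapse. By part 2, each $\RP_k^+$ is NP-complete. So is rule-boundedness itself, since it can be checked by guessing the atoms in (B2) and solving a linear program.

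\section{Conclusion}

Reducibility extends safety, and every fixed level of $k$-safety, with a polynomial test. It covers the linear rule-bounded programs, decides termination for simple cycles and counter systems, and admits a program for every primitive recursive function. Covering all rule-bounded programs is possible in NP and is NP-hard, and covering all levels of $k$-safety is undecidable. The degree of our polynomial grows with $k$, because step (R2) enumerates paths. We leave open whether this dependence can be reduced, and whether the criterion is exact on further natural classes of rules.

\end{document}
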